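\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\omg}{\omega_1}
\newcommand{\mad}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\rk}{rk}

\title{Finite unions do not preserve property \lowercase{a}D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{D-spaces, aD-spaces, finite unions, almost disjoint families, club guessing, scales}
\subjclass[2020]{54D20, 54A35, 03E04}

\begin{document}

\begin{abstract}
We construct in ZFC a 0-dimensional $T_2$ space which is the union of two aD-subspaces but is not aD. If $\square_\kappa$ holds for some singular $\kappa$ of countable cofinality, then there is such a space in which both subspaces are even D-spaces. Both examples have countable extent and are not Lindel\"of. This answers the two aD versions of Arhangel'skii's union problem, the first outright and the second consistently.
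\end{abstract}

\maketitle

\section{Introduction}

Arhangel'skii \cite{arhun} asked whether the union of two D-spaces is a D-space, and he studied finite unions for the weaker property aD as well. Several positive results are known. A regular space which is a finite union of metrizable subspaces is D \cite{arhadd}. A finite union of subparacompact subspaces is aD \cite{arhun}. A finite union of linearly D-subspaces is linearly D \cite{linD}. Gruenhage \cite{ggnote} proved that a finite union of D-spaces of countable total extent is linearly Lindel\"of.

In the other direction, Soukup and Szeptycki \cite{union} used $\diamondsuit$ to construct a Hausdorff non-D-space which is the union of two D-subspaces. Their space is hereditarily Lindel\"of, so it is aD. The regular non-D-spaces recently obtained from CH by Tsaban \cite{tsaban} are Lindel\"of and aD too. Thus the following forms of the union problem are left open by these results.\\

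\textbf{Problem A.} Is the union of two aD-spaces an aD-space?\\

\textbf{Problem B.} Is the union of two D-spaces at least aD? In particular, can ``linearly Lindel\"of'' be replaced by ``Lindel\"of'' in Gruenhage's theorem?\\

We know of no earlier counterexample to either problem, even a consistent one. Section 3 answers Problem A negatively in ZFC. Section 4 answers both parts of Problem B negatively, assuming $\square_\kappa$ for a single singular cardinal $\kappa$ of countable cofinality. We do not obtain a ZFC answer to Problem B, but it follows that a positive answer would have large cardinal strength.

Our starting point is Soukup's method \cite{soukup,soukup2} for separating D from aD. He arranges a space in closed discrete levels built from almost disjoint families. Every long enough sequence of levels accumulates to a later level, which destroys property D. Meanwhile a guessing principle forces every unbounded closed set to contain large parts of some levels, and these supply the points needed for property aD. We use this mechanism in two halves of one space at the same time. Each half has enough closed discrete sets, but these sets accumulate to the other half, so the whole space has countable extent. In Section 3 the closed discrete sets lie inside the levels. For property D they have to run across the levels, and in Section 4 we use a square sequence to control where they accumulate.

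\section{Definitions}

All spaces are Hausdorff. An \emph{open neighborhood assignment} (ONA) on $X$ is a map $V$ which gives each $x\in X$ an open set $V(x)\ni x$. We write $V[D]=\bigcup_{d\in D}V(d)$. A \emph{kernel} for $V$ is a closed discrete set $D$ with $V[D]=X$, and $X$ is a \emph{D-space} if every ONA on $X$ has a kernel.

\begin{dfn}[\cite{arhadd}]
A space $X$ is \emph{aD} if, whenever $F\subseteq X$ is closed and $\mathcal U$ is an open cover of $X$, one can find a closed discrete $D\subseteq F$ and sets $\phi(d)\in\mathcal U$ with $d\in\phi(d)$ for $d\in D$, such that $F\subseteq\bigcup_{d\in D}\phi(d)$.
\end{dfn}

A space has \emph{countable extent} if all of its closed discrete subsets are countable. Directly from the definitions, D-spaces are aD, and aD-spaces of countable extent are Lindel\"of. Compact spaces and discrete spaces are D, and so are closed subspaces and topological sums of D-spaces. We need two further standard facts.

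\begin{prop}[{\cite[Proposition 7]{borges}}]\label{borges}
A countable union of closed D-subspaces is a D-space.
\end{prop}

\begin{prop}\label{glue}
If $F\subseteq X$ is closed and both $F$ and $X\setminus F$ are D, then $X$ is D.
\end{prop}
\begin{proof}
Given $V$, take a closed discrete $D_0\subseteq F$ with $F\subseteq V[D_0]$. The set $X\setminus V[D_0]$ is closed both in $X$ and in $X\setminus F$, so it is covered by $V[D_1]$ for some closed discrete subset $D_1$ of it. Then $D_0\cup D_1$ is a kernel.
\end{proof}

For a set $C$ of ordinals, $\acc(C)$ is the set of nonzero $\beta<\sup C$ with $\sup(C\cap\beta)=\beta$, and $C(\xi)$ is the $\xi$th element of $C$. We put $S^\lambda_\mu=\{\delta<\lambda:\cf\delta=\mu\}$. A family of subsets of $\mu$ is \emph{almost disjoint} if its members have size $\mu$ and their pairwise intersections have size less than $\mu$. For functions on $\omega$, the relations $=^*$, $\leq^*$ and $<^*$ allow finitely many exceptions.

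We quote two theorems of Shelah.

\begin{thm}[{see \cite[Theorem 4.2]{soukup2}}]\label{guess}
Let $T\subseteq S^{\omega_2}_{\omg}$ be stationary. There are strictly increasing continuous sequences $\langle a^\delta_\xi:\xi<\omg\rangle$, cofinal in $\delta$ for $\delta\in T$, with the following property. For every club $E\subseteq\omega_2$ there is $\delta\in T$ such that $\{\xi<\omg:a^\delta_{\xi+1}\in E\}$ is stationary.
\end{thm}

\begin{thm}[\cite{shelah}]\label{pcf}
Let $\kappa$ be singular of countable cofinality. There is an increasing sequence $\langle\kappa_n:n<\omega\rangle$ of uncountable regular cardinals with limit $\kappa$ such that $\prod_n\kappa_n$ contains a \emph{scale} of length $\kappa^+$, that is, a $<^*$-increasing and $<^*$-cofinal sequence.
\end{thm}

For singular $\kappa$, the principle $\square_\kappa$ says that there are clubs $C_\gamma\subseteq\gamma$, for limit $\gamma<\kappa^+$, such that $\otp C_\gamma<\kappa$ and $C_\beta=C_\gamma\cap\beta$ whenever $\beta\in\acc(C_\gamma)$. It holds in $L$; see \cite{cfm} for background.

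\section{On unions of two \lowercase{a}D-spaces}

In this section we prove the following.
\begin{enumerate}
\item In ZFC there is a union of two aD-subspaces which has countable extent and is not linearly Lindel\"of.
\item Under $\diamondsuit^*$ the example can be made countably compact.
\end{enumerate}
Both spaces come from the same combinatorial object.

\begin{dfn}\label{system}
Let $\mu$ be an infinite regular cardinal and $S=S^{\mu^+}_\mu$. A \emph{guessing system on $\mu$} consists of a partition $S=S_0\cup S_1$, an almost disjoint family $\mad$ on $\mu$, and strictly increasing continuous sequences $\langle a^\delta_\xi:\xi<\mu\rangle$ cofinal in $\delta$ for $\delta\in S$, such that the following holds.
\begin{itemize}
\item[$(*)$] For every unbounded $\Gamma\subseteq S$ and $\eps<2$ there are unboundedly many $\delta\in S_\eps$ for which the set
$$N_\delta(\Gamma)=\{\xi<\mu:\Gamma\cap(a^\delta_\xi,a^\delta_{\xi+1}]\neq\emptyset\}$$
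meets at least $\mu^+$ members of $\mad$ in a set of size $\mu$.
\end{itemize}
\end{dfn}

The use of a nonstationary MAD family in the next proof is taken from \cite{soukup2}.

\begin{lemm}\label{exists}
There is a guessing system on $\omg$. Under $\diamondsuit^*$ there is one on $\omega$.
\end{lemm}
\begin{proof}
Let $\mu=\omg$. Split $S$ into two stationary sets and apply Theorem \ref{guess} to each. Let $\mad$ be maximal among the almost disjoint families of nonstationary subsets of $\omg$. Applying the guessing property to the tails of $\acc(\Gamma)$, we get unboundedly many $\delta\in S_\eps$ for which $N_\delta(\Gamma)$ is stationary.

It remains to see that a stationary set $N$ has uncountable intersection with at least $\omega_2$ members of $\mad$. Otherwise all such members occur in a list $\langle M_i:i<\omg\rangle$ of nonstationary sets. Choose an increasing sequence of points $\xi_i\in N\setminus\bigcup_{l\leq i}M_l$. Then $\{\xi_{i+1}:i<\omg\}$ is nonstationary and almost disjoint from every member of $\mad$, contradicting maximality.

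Now let $\mu=\omega$ and split $S$ into two stationary sets. As $\diamondsuit^*$ implies $\diamondsuit(S_\eps)$, the sequences can be chosen so that every club contains $\{a^\delta_\xi:\xi<\omega\}$ for some $\delta\in S_\eps$. Hence $N_\delta(\Gamma)=\omega$ for unboundedly many $\delta\in S_\eps$, and any uncountable almost disjoint family on $\omega$ will do.
\end{proof}

\begin{thm}\label{aD}
Suppose that there is a guessing system on $\mu$. Then there is a 0-dimensional $T_2$ space $X$ such that
\begin{enumerate}[(i)]
\item every subset of $X$ of size $\mu$ has an accumulation point,
\item $X$ has an increasing open cover with no subcover of size at most $\mu$,
\item $X$ is the union of two aD-subspaces.
\end{enumerate}
\end{thm}
\begin{proof}
We modify the space of \cite{soukup2} by compactifying its levels. Let $X=S\times(\mad\cup\{\infty\})$. For $\delta\in S$ the \emph{level} $X_\delta$ is $\{\delta\}\times(\mad\cup\{\infty\})$. For $\Gamma\subseteq\mu^+$ let $X[\Gamma]=\bigcup\{X_\delta:\delta\in\Gamma\cap S\}$. A subset of $X$ is \emph{bounded} if it is contained in $X[\alpha]$ for some $\alpha<\mu^+$. For $\delta\in S$ and $N\subseteq\mu$ put
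$$T_\delta(N)=\bigcup_{\xi\in N}X\bigl[(a^\delta_\xi,a^\delta_{\xi+1}]\bigr].$$
If $\xi<\mu$ is a limit ordinal then $a^\delta_\xi\notin S$. Therefore $T_\delta(\mu)=X[(a^\delta_0,\delta)]$.

The basic neighborhoods of $(\delta,M)$, where $M\in\mad$, are the sets
$$\{(\delta,M)\}\cup T_\delta(M\setminus\eta)\qquad(\eta<\mu).$$
The basic neighborhoods of $(\delta,\infty)$ are the sets
$$\bigl(X_\delta\setminus(\{\delta\}\times\mathcal F)\bigr)\cup T_\delta\Bigl(\mu\setminus\bigl(\eta\cup\textstyle\bigcup\mathcal F\bigr)\Bigr)\qquad(\eta<\mu,\ \mathcal F\in[\mad]^{<\omega}).$$

For every $\beta<\delta$, each point of $X_\delta$ has a basic neighborhood inside $X[(\beta,\delta]]$. So all the sets $X[(\beta,\gamma]]$ are clopen and the sets $T_\delta(N)$ are open. By almost disjointness, a basic neighborhood of a point of $X_\delta$ is open, and so is its complement in $X[(a^\delta_0,\delta]]$. Thus $X$ is 0-dimensional and $T_2$. Each level is closed and is the one-point compactification of the discrete set $\{\delta\}\times\mad$. The open cover $\{X[\alpha]:\alpha<\mu^+\}$ witnesses (ii).

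\begin{clm}
Every $H\subseteq X$ of size $\mu$ has an accumulation point.
\end{clm}
\begin{proof}
The levels are compact, so we may assume that $H$ meets each of them in a finite set. Let $\Gamma$ consist of the first $\mu$ ordinals $\alpha$ with $H\cap X_\alpha\neq\emptyset$, and let $\delta=\sup\Gamma$. Then $\delta\in S$ and $|N_\delta(\Gamma)|=\mu$. If $|M\cap N_\delta(\Gamma)|=\mu$ for some $M\in\mad$, then $H$ accumulates to $(\delta,M)$. Otherwise it accumulates to $(\delta,\infty)$.
\end{proof}

\begin{clm}\label{bounded}
Every bounded subspace of $X$ is a D-space.
\end{clm}
\begin{proof}
We show by induction on $\alpha$ that every subspace of $X[\alpha]$ is D. A subset of a level is compact or discrete, so the successor step follows from Proposition \ref{glue}. If $\alpha$ is a limit, take an increasing continuous sequence $\langle b_\xi:\xi<\cf\alpha\rangle$ cofinal in $\alpha$ with $b_0=0$. Since $\cf\alpha\leq\mu$, we have $b_\xi\notin S$ for limit $\xi$. Hence $X[\alpha]$ is the topological sum of the sets $X[(b_\xi,b_{\xi+1}]]$, and the induction hypothesis applies to each of them.
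\end{proof}

We split $X$ into the two subspaces
$$Y_\eps=(S_\eps\times\mad)\cup(S_{1-\eps}\times\{\infty\})\qquad(\eps<2).$$
For $\delta\in S_\eps$ the set $Y_\eps\cap X_\delta$ is closed and discrete in $Y_\eps$, because its only accumulation point lies in $Y_{1-\eps}$.

\begin{clm}
$Y_\eps$ is an aD-space.
\end{clm}
\begin{proof}
Say that a basic neighborhood of a point of $X_\delta$ \emph{swallows} $\alpha\in S$ if $\alpha<\delta$ and the neighborhood contains $X_\alpha$. Such a neighborhood meets only $X_\delta$ and the levels it swallows. Call $\alpha\in S_\eps$ \emph{rich} for a set $H\subseteq Y_\eps$ if $|H\cap X_\alpha|\geq\mu^+$. Property $(*)$ has two consequences.
\begin{enumerate}[(a)]
\item If $\Gamma\subseteq S$ is unbounded, then there is a point of $Y_\eps$ all of whose basic neighborhoods swallow a member of $\Gamma$.
\item If $H$ is closed in $Y_\eps$ and unbounded, then unboundedly many ordinals are rich for $H$.
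\end{enumerate}
For (b), apply $(*)$ to $\{\alpha\in S:H\cap X_\alpha\neq\emptyset\}$.

Let $F$ be closed in $Y_\eps$ and let $\mathcal U$ be an open cover of $Y_\eps$. For $x\in F$ choose $W(x)\in\mathcal U$ and a basic neighborhood $U(x)$ of $x$ with $U(x)\cap Y_\eps\subseteq W(x)$. Let $\Gamma$ be the set of ordinals which are rich for $F$ and are swallowed by $U(x)$ for some $x\in F$. By Zorn's lemma, take a maximal $J\subseteq\Gamma$ such that no $U(x)$ swallows two members of $J$. Each $U(x)$ meets at most two levels indexed by $J$. Since $F$ is closed and $J\subseteq S_\eps$, the set $F\cap X[J]$ is closed discrete in $Y_\eps$.

By the maximality of $J$, for every $\beta\in\Gamma$ there are $x_\beta\in F$ and $\alpha_\beta\in J$ such that $U(x_\beta)$ swallows both $\beta$ and $\alpha_\beta$; for $\beta\in J$ we take $\alpha_\beta=\beta$. Each $\alpha_\beta$ is rich for $F$ and $|\Gamma|\leq\mu^+$, so we can pick pairwise distinct points $z_\beta\in F\cap X_{\alpha_\beta}$. Note that $z_\beta\in W(x_\beta)$. The closed set
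$$R=F\setminus\bigcup_{\beta\in\Gamma}W(x_\beta)$$
misses $X[\Gamma]$.

Suppose that $R$ is unbounded. By (b), the set $\Gamma'$ of ordinals rich for $R$ is unbounded. Let $x\in Y_\eps$ be the point which (a) gives for $\Gamma'$. It lies in the closure of $R$, so $x\in R\subseteq F$. Now $U(x)$ swallows some $\beta\in\Gamma'$. Then $\beta\in\Gamma$, although $R\cap X_\beta\neq\emptyset$. This is a contradiction.

So $R$ is bounded. By Claim \ref{bounded} there is a closed discrete $D\subseteq R$ with $R\subseteq\bigcup_{d\in D}W(d)$. The set $D\cup\{z_\beta:\beta\in\Gamma\}$ is a closed discrete subset of $F$, and no $z_\beta$ belongs to $D$. The assignment $\phi(d)=W(d)$, $\phi(z_\beta)=W(x_\beta)$ covers $F$.
\end{proof}
This proves (iii), and with it the theorem.
\end{proof}

Together with Lemma \ref{exists}, the case $\mu=\omg$ answers Problem A.

\begin{cor}\label{corA}
In ZFC there is a 0-dimensional $T_2$ space of countable extent which is the union of two aD-subspaces and is not linearly Lindel\"of. In particular, it is not aD.
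\end{cor}

The case $\mu=\omega$ gives the following.

\begin{cor}
Suppose $\diamondsuit^*$. There is a countably compact, non-compact, 0-dimensional $T_2$ space which is the union of two aD-subspaces.
\end{cor}

\textbf{Remark:} By Gruenhage's results \cite[Theorem 4.2 and Corollary 4.3]{ggnote}, neither space is a finite union of D-subspaces. So Problem B needs a different space, and an example of countable extent must be linearly Lindel\"of.

\section{Consistently on unions of two D-spaces}

Throughout this section $\kappa$ is a singular cardinal of countable cofinality and $\lambda=\kappa^+$. Fix $\langle\kappa_n:n<\omega\rangle$ as in Theorem \ref{pcf} and let $\Pi=\prod_n\kappa_n$.

We use $\square_\kappa$ only through the next lemma. Its proof combines the usual construction of a very good scale from a square sequence (see \cite{cfm}) with the usual way of splitting stationary sets along such a sequence (compare \cite{br}).

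\begin{lemm}\label{scale}
Suppose $\square_\kappa$. There are a scale $\langle f_\alpha:\alpha<\lambda\rangle$ in $\Pi$ and a coloring $\chi:\lambda\to2$ with the following properties.
\begin{enumerate}
\item For every $\gamma<\lambda$ of uncountable cofinality there are a club $E_\gamma\subseteq\gamma$ and $n_\gamma<\omega$ such that $\chi$ is constant on $E_\gamma\cup\{\gamma\}$, and for each $n\geq n_\gamma$ the map $\beta\mapsto f_\beta(n)$ is strictly increasing and continuous on $E_\gamma\cup\{\gamma\}$.
\item For all $k<\omega$ and $\eps<2$ the set $\{\gamma\in S^\lambda_{\kappa_k}:\chi(\gamma)=\eps\}$ is stationary.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $\langle C_\gamma\rangle$ witness $\square_\kappa$ and let $\langle g_\alpha:\alpha<\lambda\rangle$ be a scale in $\Pi$. Put $f_0=0$ and $f_{\alpha+1}(n)=\max\{f_\alpha(n),g_\alpha(n)\}+1$. For limit $\gamma$ let $n_\gamma$ be the least $n$ with $\otp C_\gamma<\kappa_n$. Put
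$$f_\gamma(n)=\sup\{f_\xi(n)+1:\xi\in C_\gamma\}\quad\text{for } n\geq n_\gamma,$$
and $f_\gamma(n)=0$ for $n<n_\gamma$. This defines a scale. If $\beta\in\acc(C_\gamma)$ and $n\geq n_\gamma$, then by coherence $f_\beta(n)=\sup\{f_\xi(n)+1:\xi\in C_\gamma\cap\beta\}$. Hence $\beta\mapsto f_\beta(n)$ is strictly increasing and continuous on $\acc(C_\gamma)\cup\{\gamma\}$.

For each $k$ choose a stationary $T_k\subseteq S^\lambda_{\kappa_k}$ on which $\otp C_\gamma$ has a constant value $\rho_k$. There is $\xi_k<\rho_k$ such that
\begin{equation}\label{unb}
\{\gamma\in T_k:C_\gamma(\xi_k)>\alpha\}\text{ is stationary for every }\alpha<\lambda.
\end{equation}
Otherwise, by intersecting $|\rho_k|$ clubs, we would find one ordinal below $\lambda$ which bounds $C_\gamma$ for stationarily many $\gamma$. Condition \eqref{unb} persists if $\xi_k$ is increased below $\rho_k$, so we may assume that $\xi_k\geq\kappa_{k-1}$ for $k>0$. Then $\Xi=\{\xi_k:k<\omega\}$ has finite intersection with every ordinal below $\kappa$.

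Let $v(\gamma)=C_\gamma(\max(\Xi\cap\otp C_\gamma))$ if $\gamma$ is a limit and $\Xi\cap\otp C_\gamma\neq\emptyset$. Let $v(\gamma)=0$ otherwise. If $\cf\gamma>\omega$, then by coherence $v$ has the constant value $v(\gamma)$ on a tail $E_\gamma$ of the club $\acc(C_\gamma)$. On $T_k$ the function $v$ is regressive and $v(\gamma)\geq C_\gamma(\xi_k)$. By \eqref{unb} and Fodor's lemma, the set $Q_k$ of values which $v$ takes on a stationary subset of $T_k$ is infinite. Choose $c:\lambda\to2$ which takes both values on every $Q_k$, and let $\chi=c\circ v$.
\end{proof}

We will repeatedly use the following consequence of (1).
\begin{itemize}
\item[$(**)$] Suppose that $\gamma<\lambda$, $\cf\gamma>\omega$, $m\geq n_\gamma$, and $h(n)<f_\gamma(n)$ for all $n\geq m$. Then every sufficiently large $\beta\in E_\gamma$ satisfies $h(n)<f_\beta(n)$ for all $n\geq m$.
\end{itemize}

\begin{center}
$\star$
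\end{center}

Non-Lindel\"of, linearly Lindel\"of spaces were built from scales by Kojman and Lubitch \cite{kl}, and the underlying space below is of their type. What is new is its decomposition.

\begin{thm}\label{D}
Suppose that $\square_\kappa$ holds for a singular cardinal $\kappa$ of countable cofinality. Then there is a 0-dimensional $T_2$ space of countable extent which is the union of two D-subspaces and is not Lindel\"of. In particular, it is not aD.
\end{thm}
\begin{proof}
Take $f_\alpha$, $\chi$, $E_\gamma$ and $n_\gamma$ from Lemma \ref{scale}. Let $K=\prod_n(\kappa_n+1)$ carry the product of the order topologies. Define
$$X_\alpha=\{x\in K:x=^*f_\alpha\},\qquad X=\bigcup_{\alpha<\lambda}X_\alpha\subseteq K.$$
For $x\in X_\alpha$ we call $\alpha$ the \emph{rank} of $x$, written $\rk x$, and we call $\chi(\alpha)$ its \emph{color}. For $\alpha<\lambda$ and $j<\omega$ let
\begin{align*}
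K_{\alpha,j}&=\{x\in K:x(n)=f_\alpha(n)\text{ for all }n>j\},\\
F_{\alpha,j}&=\{x\in X:x(n)\leq f_\alpha(n)\text{ for all }n>j\}.
\end{align*}
The level $X_\alpha$ is the increasing union of the compact sets $K_{\alpha,j}$. The set $X_{\leq\alpha}$ of points of rank at most $\alpha$ is the increasing union of the closed subsets $F_{\alpha,j}$ of $X$.

The first claim describes where a sequence running up through the levels can accumulate.

\begin{clm}\label{strips}
Let $\gamma<\lambda$ have uncountable cofinality and let $m\geq n_\gamma$. Let $\langle c_i:i\leq\nu\rangle$ be a strictly increasing continuous sequence in $E_\gamma\cup\{\gamma\}$. For $i<\nu$ put
$$G_i^m=\{x\in X:f_{c_i}(n)<x(n)\leq f_{c_{i+1}}(n)\text{ for all }n\geq m\}.$$
These sets are closed in $X$ and pairwise disjoint, and $G^m_i\subseteq X_{\leq c_{i+1}}$. If every neighborhood of a point $z\in K$ meets $G^m_i$ for infinitely many $i$, then $z\in X$ and $z$ has color $\chi(\gamma)$.
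\end{clm}
\begin{proof}
Only the last statement needs an argument. Let $\tau\leq\nu$ be least such that every neighborhood of $z$ meets $G^m_i$ for infinitely many $i<\tau$. Then $\tau$ is a limit ordinal, and for each $\iota<\tau$ the point $z$ is in the closure of $\bigcup\{G_i^m:\iota\leq i<\tau\}$. Therefore $f_{c_\iota}(n)\leq z(n)\leq f_{c_\tau}(n)$ for all $\iota<\tau$ and $n\geq m$. By continuity, $z(n)=f_{c_\tau}(n)$ for $n\geq m$. So $z\in X_{c_\tau}$, and $\chi(c_\tau)=\chi(\gamma)$.
\end{proof}

Note that if $c_i<\rk x\leq c_{i+1}$, then $x\in G^m_i$ for all large $m$.

\begin{clm}
$X$ has countable extent and is not Lindel\"of.
\end{clm}
\begin{proof}
Let $H\subseteq X$ be uncountable. The levels are $\sigma$-compact, so in looking for an accumulation point we may assume that $H$ meets each of them in a countable set. Let $\gamma$ be the supremum of the first $\omg$ ranks which occur in $H$. Choose a strictly increasing continuous sequence $\langle c_i:i\leq\omg\rangle$ in $E_\gamma\cup\{\gamma\}$ and points $z_i\in H$ with $c_i<\rk z_i\leq c_{i+1}$. For some $m\geq n_\gamma$ we have $z_i\in G^m_i$ for infinitely many $i$. These points have an accumulation point in the compact space $K$, and it belongs to $X$ by Claim \ref{strips}.

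The open sets $\{x\in X:x(n)\leq\xi\}$, where $n<\omega$ and $\xi<\kappa_n$, cover $X$. Given countably many of them, there is $h\in\Pi$ such that their union misses every $x$ with $x(n)>h(n)$ for all $n$. If $h<^*f_\alpha$, then a finite modification of $f_\alpha$ is such a point.
\end{proof}

Fix $\eps<2$ and let $Y$ be the set of points of color $\eps$. It remains to prove that $Y$ is a D-space. Put $Y_{\leq\alpha}=Y\cap X_{\leq\alpha}$ for $\alpha<\lambda$, and $Y_{\leq\lambda}=Y$. The next claim assembles a kernel in $\omega$ steps.

\begin{clm}\label{assemble}
Let $\gamma\leq\lambda$ have uncountable cofinality, and suppose that $Y_{\leq\beta}$ is D for every $\beta<\gamma$. Let $V$ be an ONA on $Z=Y_{\leq\gamma}$. Suppose that to each closed $R\subseteq Z$ and each $j<\omega$ we can assign a closed discrete set $D(R,j)\subseteq R$ and a function $h(R,j)\in\Pi$ so that the following hold.
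\begin{enumerate}[(a)]
\item For every $x\in Z$ there is $j_x<\omega$ such that, whenever $j\geq j_x$, $x\in R$ and $x(n)>h(R,j)(n)$ for all $n>j$, we have $x\in V[D(R,j)]$.
\item If $\gamma<\lambda$, then $h(R,j)(n)<f_\gamma(n)$ for all $n\geq n_\gamma$.
\end{enumerate}
Then $V$ has a kernel.
\end{clm}
\begin{proof}
We define closed sets $R_s\subseteq Z$ for finite increasing sequences $s$ of ordinals below $\gamma$, starting with $R_\emptyset=Z$. Suppose that $s$ has length $j$, and let $h_s=h(R_s,j)$. If $t$ extends $s$ by one ordinal $\beta$, then
$$\bigl(R_s\setminus V[D(R_s,j)]\bigr)\cap\bigcup\{F_{\alpha,j}:\alpha\text{ occurs in }t\}$$
is closed in $Z$ and contained in the D-space $Y_{\leq\beta}$. So it is covered by $V[D']$ for some closed discrete subset $D'$ of it. Put
$$D_t=D(R_s,j)\cup D',\qquad R_t=R_s\setminus V[D_t].$$
Thus $D_t$ is a closed discrete subset of $R_s$.

Next we find an ordinal $\gamma'<\lambda$ of uncountable cofinality with $\gamma'\leq\gamma$, an unbounded set $\Gamma\subseteq\gamma'$, and $m\geq n_{\gamma'}$ such that
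\begin{equation}\label{below}
h_s(n)<f_{\gamma'}(n)\quad\text{whenever $s$ is a sequence from $\Gamma$ and $n\geq m$.}
\end{equation}
If $\gamma<\lambda$, then $\gamma'=\Gamma=\gamma$ and $m=n_\gamma$ work by (b). If $\gamma=\lambda$, choose $u_i\in\Pi$ and increasing ordinals $\gamma_i<\lambda$ by recursion on $i<\omg$. Let $u_i$ be pointwise above the countably many functions $h_s$ with $s$ a sequence from $\{\gamma_l:l<i\}$, and let $u_i<^*f_{\gamma_i}$. Put $\Gamma=\{\gamma_i:i<\omg\}$ and $\gamma'=\sup\Gamma$. For some $m\geq n_{\gamma'}$, uncountably many $i$ satisfy $u_i(n)<f_{\gamma'}(n)$ for all $n\geq m$. This gives \eqref{below}.

Using \eqref{below} and $(**)$, choose $c_0<\beta_0<c_1<\beta_1<\dots$ with $c_j\in E_{\gamma'}$ and $\beta_j\in\Gamma$ so that, writing $s_j=\langle\beta_l:l<j\rangle$,
$$h_{s_j}(n)<f_{c_j}(n)\quad\text{for all }n\geq m.$$
Let $\delta=\sup_j\beta_j=\sup_jc_j$. Then $\delta\in E_{\gamma'}$, so $h_{s_j}(n)<f_\delta(n)$ for all $j$ and all $n\geq m$.

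We check that $\bigcap_jR_{s_j}=\emptyset$. Let $x\in Z$. If $\rk x<\delta$, then for some $l$ and all large $j$ we have $x\in F_{\beta_l,j}$, and so $x\notin R_{s_{j+1}}$. If $\rk x\geq\delta$, then $f_\delta\leq^*x$. So for all large $j$ we have $x(n)>h_{s_j}(n)$ whenever $n>j$, and $x\notin R_{s_{j+1}}$ by (a).

Hence $D=\bigcup_{j\geq1}D_{s_j}$ satisfies $V[D]=Z$. The open sets $Z\setminus R_{s_j}$ cover $Z$, and $Z\setminus R_{s_j}$ misses $D_{s_l}$ for $l>j$. So $D$ is closed discrete.
\end{proof}

\begin{clm}\label{initial}
$Y_{\leq\gamma}$ is a D-space for every $\gamma<\lambda$.
\end{clm}
\begin{proof}
We argue by induction on $\gamma$. By the induction hypothesis, each $Y_{\leq\beta}$ with $\beta<\gamma$ is a countable union of closed D-subspaces of $Y$, namely of the sets $Y\cap F_{\beta,j}$. The set $Y\cap X_\gamma$ is empty or $\sigma$-compact. So Proposition \ref{borges} applies if $\gamma$ is $0$, a successor, or of countable cofinality.

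Suppose that $\cf\gamma>\omega$ and $\chi(\gamma)\neq\eps$. Apply Claim \ref{strips} to the increasing enumeration $\langle c_i:i\leq\nu\rangle$ of $E_\gamma\cup\{\gamma\}$. For each $m\geq n_\gamma$, the sets $Y\cap G^m_i$ with $i<\nu$ are disjoint closed D-subspaces of $Y$, and they form a locally finite family in $Y$. Their union $H_m$ is therefore closed in $Y$ and is their topological sum, so $H_m$ is D. No point of $Y$ has its rank in $E_\gamma\cup\{\gamma\}$. Hence
$$Y_{\leq\gamma}=Y_{\leq c_0}\cup\bigcup_{m\geq n_\gamma}H_m,$$
and Proposition \ref{borges} applies again.

Finally suppose that $\cf\gamma>\omega$ and $\chi(\gamma)=\eps$. Let $V$ be an ONA on $Z=Y_{\leq\gamma}$. We verify the hypotheses of Claim \ref{assemble}. For $j<n_\gamma$ put $D(R,j)=\emptyset$ and $h(R,j)=0$. Let $j\geq n_\gamma$ and let $R\subseteq Z$ be closed. The compact set $K_{\gamma,j}$ is contained in $Z$, so there is a finite $D(R,j)\subseteq R\cap K_{\gamma,j}$ with $R\cap K_{\gamma,j}\subseteq V[D(R,j)]$. The closure of $R\setminus V[D(R,j)]$ in $K$ misses $K_{\gamma,j}$. The ordinals $f_\gamma(n)$ are limits for $n\geq n_\gamma$. So by the tube lemma there is $h=h(R,j)$ satisfying (b) such that
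$$\{x\in R:h(n)<x(n)\leq f_\gamma(n)\text{ for all }n>j\}\subseteq V[D(R,j)].$$
Now (a) holds for any $j_x\geq n_\gamma$ with $x\in F_{\gamma,j_x}$.
\end{proof}

At $\gamma=\lambda$ there is no top level to use. Instead we choose points whose accumulation points all have the other color. Call $P\subseteq X$ \emph{$j$-cofinal} if $x(n)<\kappa_n$ for all $x\in P$ and $n>j$, and for every $h\in\Pi$ some $x\in P$ satisfies $x(n)>h(n)$ for all $n>j$.

\begin{clm}\label{select}
Let $\sigma\leq\kappa_j$, and let $P_i\subseteq Y$ be $j$-cofinal for $i<\sigma$. Then there are points $x_i\in P_i$ such that $\{x_i:i<\sigma\}$ is closed discrete in $Y$.
\end{clm}
\begin{proof}
For $i<\sigma$ and $\beta<\lambda$ pick $x_{i,\beta}\in P_i$ with $x_{i,\beta}(n)>f_\beta(n)$ for all $n>j$. As $\sigma\leq\kappa_j$, there is $u_\beta\in\Pi$ with $x_{i,\beta}(n)\leq u_\beta(n)$ for all $i<\sigma$ and $n>j$. There is a club of ordinals $\gamma<\lambda$ such that $u_\beta<^*f_\gamma$ for all $\beta<\gamma$. By Lemma \ref{scale}(2), we can take such a $\gamma$ with $\cf\gamma=\kappa_j$ and $\chi(\gamma)\neq\eps$. Since $\cf\gamma>\omega$, there are $m>\max\{j,n_\gamma\}$ and an unbounded $\Gamma\subseteq E_\gamma$ such that $u_\beta(n)<f_\gamma(n)$ for all $\beta\in\Gamma$ and $n\geq m$.

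Build a strictly increasing continuous sequence $\langle c_i:i\leq\sigma\rangle$ in $E_\gamma\cup\{\gamma\}$ as follows. If $i<\sigma$, then $c_i<\gamma$ because $i<\cf\gamma$, so we can take $\beta_i\in\Gamma$ above $c_i$. By $(**)$, choose $c_{i+1}\in E_\gamma$ above $\beta_i$ with $u_{\beta_i}(n)<f_{c_{i+1}}(n)$ for all $n\geq m$. Then $x_i=x_{i,\beta_i}$ belongs to $G^m_i$. By Claim \ref{strips}, every accumulation point of $\{x_i:i<\sigma\}$ has color $\chi(\gamma)$, so it lies outside $Y$.
\end{proof}

\begin{clm}
$Y$ is a D-space.
\end{clm}
\begin{proof}
Let $\mathcal B_j$ be the family of sets $\{x\in K:x(n)\in I_n\text{ for all }n\leq j\}$, where each $I_n$ is an open interval of $\kappa_n+1$, possibly the whole space. These families increase with $j$, their union is a base of $K$, and $|\mathcal B_j|\leq\kappa_j$. Let $V$ be an ONA on $Y$. After shrinking it, we may assume that $V(x)=W(x)\cap Y$ with $W(x)\in\bigcup_j\mathcal B_j$. We apply Claim \ref{assemble} with $\gamma=\lambda$, which is allowed by Claim \ref{initial}.

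Given a closed $R\subseteq Y$ and $j<\omega$, for $W\in\mathcal B_j$ let
$$P_W=\{x\in R:W(x)=W\text{ and }x(n)<\kappa_n\text{ for all }n>j\}.$$
By Claim \ref{select} there is a closed discrete $D(R,j)\subseteq R$ which meets every $j$-cofinal $P_W$. Then $V[D(R,j)]$ contains all these sets $P_W$. For each of the remaining $W\in\mathcal B_j$ choose $h_W\in\Pi$ such that no $x\in P_W$ satisfies $x(n)>h_W(n)$ for all $n>j$. As $|\mathcal B_j|\leq\kappa_j$, there is $h(R,j)\in\Pi$ which is above all these $h_W$ at every coordinate $n>j$.

For $x\in Y$ choose $j_x$ so that $W(x)\in\mathcal B_{j_x}$ and $x(n)<\kappa_n$ for all $n>j_x$. Suppose that $j\geq j_x$, $x\in R$ and $x(n)>h(R,j)(n)$ for all $n>j$. Then $x\in P_{W(x)}$, and this set must be $j$-cofinal. Hence $x\in V[D(R,j)]$. So (a) holds, (b) is vacuous, and $V$ has a kernel.
\end{proof}
Both color classes are thus D-spaces, and the theorem is proved.
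\end{proof}

Steel \cite{steel} showed that the failure of $\square_\kappa$ at a singular strong limit cardinal implies the axiom of determinacy in $L(\mathbb R)$. Applying this to $\kappa=\beth_\omega$, we obtain the following.

\begin{cor}
Both parts of Problem B have a negative answer for Tychonoff spaces if $V=L$. If either part has a positive answer for Tychonoff spaces, then $\square_\kappa$ fails at every singular $\kappa$ of countable cofinality, and the axiom of determinacy holds in $L(\mathbb R)$.
\end{cor}

We end with the questions which our constructions leave open.

\begin{prob}
\begin{enumerate}
\item Does ZFC alone give a Tychonoff space which is the union of two D-subspaces and is not aD?
\item Is it consistent, relative to large cardinals, that every Tychonoff space of countable extent which is the union of two D-subspaces is Lindel\"of?
\item Does ZFC alone give a countably compact, non-compact Tychonoff space which is the union of two aD-subspaces?
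\end{enumerate}
\end{prob}

\end{document}
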